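\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\set}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\tl}{tl}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ad}{ad}

\title{A Torelli theorem for topological recursion\\ and the spectral curves of cohomological field theories}
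\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a compact spectral curve with simple ramification is determined by its correlators, even when these are known only up to an arbitrary linear change of variables and $x$ and $y$ are defined only near the ramification points. We also determine which of these curves compute a semisimple cohomological field theory: this happens exactly when the local involutions preserve a meromorphic differential whose zeros are the ramification points. As applications, we find that, up to reparametrising $x$, exponential singularities are the only essential singularities compatible with such a theory, and that the $r$-Atlantes Hurwitz numbers with $r\geq2$ are not the correlators of such a theory in any basis.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation}

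Topological recursion \cite{EO07} attaches multidifferentials $\omega_{g,n}$ to a spectral curve, that is, to a Riemann surface $\Sigma$ carrying two functions $x,y$ and a bidifferential $B$. In applications one expands the $\omega_{g,n}$ in a basis of differentials and interprets the coefficients. The most general interpretation comes from intersection theory. By \cite{Eyn14,DOSS14,Tel12}, the correlators of every semisimple cohomological field theory (CohFT) arise in this way from a local spectral curve, which is a disjoint union of formal discs.

Much of the theory, such as quantum curves \cite{BE17} and KP integrability \cite{ABDKS24}, needs a global curve. Whether the discs can be glued into one is singled out as an important question in \cite{DNOPS19}. The standard sufficient condition is due to Eynard \cite{Eyn14}: a compact curve gives a CohFT if $dx$ is meromorphic and the recursion runs over all its zeros.

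For many curves of interest, $dx$ is not meromorphic. Bouchard, Kramer and Weller \cite{BKW24} extended the recursion to transalgebraic curves, where $x=M_0e^{M_1}$ with $M_0,M_1$ meromorphic. They showed that their extension computes Atlantes Hurwitz numbers, and asked whether these numbers are related to a CohFT, as completed cycles Hurwitz numbers are.

Two general questions lie behind this. Can two different compact spectral curves produce the same numbers? And which compact spectral curves produce a CohFT?

\subsubsection{An observation}

The curve can of course be recovered from $B$ by analytic continuation. But the coefficients of the stable $\omega_{g,n}$ only see the part of $B$ that is odd under the local involutions $\sigma_i$, namely
\begin{equation}\label{e:four}
B(z,z')-B(\sigma_iz,z')-B(z,\sigma_jz')+B(\sigma_iz,\sigma_jz').
\end{equation}
The $\sigma_i$ need not be algebraic, and they need not admit any analytic continuation. In addition, the basis in which one expands is a matter of choice.

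Consider three curves with $\Sigma=\PP^1$ and a single ramification point:
\begin{equation}\label{e:three}
(x,y)=\big(\tfrac12z^2,\,z\big),\qquad (x,y)=\big(ze^{-z},\,e^z\big),\qquad (x,y)=\Big(\int_0^z\zeta e^{\zeta^5}d\zeta,\,z\Big).
\end{equation}
The first computes the trivial CohFT and the second computes linear Hodge integrals \cite{EMS11}. In suitable bases, all their genus zero coefficients therefore agree. Eynard's condition applies to the second curve once $x$ is replaced by $\log x$. For the third curve there is no such replacement, but this does not by itself exclude a basis in which the coefficients form a CohFT.

\subsubsection{A resolution}

We answer both questions in two steps. The first is local: a linear map that matches the correlators of two curves in all genera comes from a change of local coordinates. It therefore identifies the kernels \eqref{e:four}.

The second step is global. However transcendental the involutions are, the expansion of \eqref{e:four} is a quotient of two elements of the \emph{algebraic} tensor product $\C((t))\otimes_\C\C((s))$. We may thus apply two unrelated abstract field automorphisms to the two variables, and this takes the place of analytic continuation. The resulting poles record which pairs $(z,\sigma_iz)$ have a point in common. The curve is then recovered in the way that the vertices of a graph are recovered from the adjacency of its edges.

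\subsection{Main results}

We work with compact connected curves of any genus, with any normalisation of $B$, and with $x$ and $y$ given only as germs at the ramification points. We also allow the corrections to $\omega_{g,1}$ that occur in transalgebraic and logarithmic topological recursion.

Our first result is a \emph{Torelli theorem} (Theorem~\ref{t:torelli}). Suppose that a linear isomorphism carries the stable correlators of one such curve, viewed as abstract tensors, to those of another. Then it is induced, up to sign, by an isomorphism of the Riemann surfaces that matches the ramification points and their involutions. We also describe exactly how $y\,dx$ and $B$ may differ. For meromorphic $x$ and $y$, the theorem says that, apart from a sign, M\"obius transformations of $x$ and shifts of $y$ by rational functions of $x$ are the only invariances of the recursion (Corollary~\ref{c:invariances}).

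Our second result is a \emph{converse to Eynard's theorem} (Theorem~\ref{t:cohft}). The ordinary recursion on a compact curve computes a semisimple CohFT, in some basis of differentials, if and only if the local involutions preserve a meromorphic differential with simple zeros at the ramification points and no other zeros. Together, the two theorems classify the semisimple CohFTs that have a compact spectral curve and show that this curve is unique (Corollary~\ref{c:classification}). Neither homogeneity nor a flat unit is assumed.

These results explain the special role of the functions studied in \cite{BKW24}. If $x$ has arbitrary isolated singularities and the curve computes a semisimple CohFT, then $x$ factors through a transalgebraic function or through a cover of an elliptic curve (Theorem~\ref{t:trans}). On the other hand, the $r$-Atlantes Hurwitz numbers with $r\geq2$ are not the correlators of a semisimple CohFT, or of a CohFT with flat unit, in any basis (Corollary~\ref{c:atlantes}).

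Throughout, the zeros of $dx$ are simple and $dy$ does not vanish there. Higher and irregular ramification are not treated.

\subsection{Earlier work}

The sufficiency in Theorem~\ref{t:cohft} is due to Eynard \cite{Eyn14}. It is developed for Hurwitz spaces and Dubrovin's superpotential in \cite{DNOPS18,DNOPS19}; see also \cite{XZ26} for recent work on spectral curves of conformal Frobenius manifolds. The closest precursor of the necessity is a theorem of Alexandrov \cite{Ale21}. He shows by a power series computation that only a two-parameter family of rank one Givental operators agrees with elements of the Heisenberg--Virasoro group. This is the statement about kernels in Section~\ref{s:cohft} for genus zero and one ramification point. Compact curves with only locally defined $x$ and $y$ are used in \cite{Eyn14,ABDKS24}. We know of no earlier form of the Torelli theorem.

Two ideas in the proofs are classical. Recovering a graph from the adjacency of its edges goes back to Whitney \cite{Whi32}, and the Taylor homomorphism of Section~\ref{s:special} is a standard tool of differential algebra, see e.g.\ \cite{Ume96}.

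\subsection{Outline of the paper}

In Section~\ref{s:TR} we define spectral curves and recall their relation to CohFTs. Section~\ref{s:local} contains the local step. In Section~\ref{s:torelli} we recover the curve from the odd part of $B$ and prove the Torelli theorem. Section~\ref{s:cohft} characterises the curves that compute a CohFT, and Section~\ref{s:trans} applies this to transalgebraic curves and Atlantes Hurwitz numbers. We list open questions in Section~\ref{s:open}. Appendix~\ref{s:app} proves a lemma on the Kontsevich--Witten tau-function used in the local step.

\subsection{Notation}

We write $\set{n}=\{1,\dots,n\}$ and $\langle\tau_{k_1}\cdots\tau_{k_n}\rangle_g=\int_{\Mbar_{g,n}}\psi_1^{k_1}\cdots\psi_n^{k_n}$, and we put $(-1)!!=1$ and $(-3)!!=-1$. The \emph{odd part} of a one-form $\eta$ with respect to an involution $\sigma$ is $\frac12(\eta-\sigma^*\eta)$. If $\sigma^*t=-t$, the odd forms are the series in $t^{2k}dt$. The odd part of a bidifferential is taken in both variables.

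\section{Topological recursion on compact spectral curves}\label{s:TR}

\subsection{Spectral curves}

We use a definition that puts no global condition on $x$ and $y$, so that it covers singularities of every kind.

\begin{definition}\label{d:curve}
A \emph{compact spectral curve} $\cS$ consists of:
\begin{enumerate}
\item a compact connected Riemann surface $\Sigma$ and a non-empty set $P=\{p_1,\dots,p_N\}\subset\Sigma$;
\item germs of holomorphic functions $x,y$ at $P$, such that at each $p_i$ the form $dx$ has a simple zero and $dy$ does not vanish;
\item a symmetric bidifferential $B$ on $\Sigma\times\Sigma$ whose only pole is a double pole with biresidue $1$ on the diagonal;
\item meromorphic differentials $\nu_g$ on $\Sigma$, for $g\geq1$, which are holomorphic at $P$.
\end{enumerate}
We call the $\nu_g$ \emph{corrections}, and put $\nu_0=y\,dx$. The local involution of $x$ at $p_i$ is $\sigma_i$. A function or differential is \emph{invariant} if its germ at $p_i$ is fixed by $\sigma_i$ for every $i$.
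\end{definition}

The correlators are $\omega_{0,1}=y\,dx$, $\omega_{0,2}=B$ and, for $2g-1+n>0$,
\begin{multline}\label{e:TR}
\omega_{g,n+1}(z_0,z_{\set n})=\delta_{n,0}\,\nu_g(z_0)+\sum_{i=1}^N\Res_{z=p_i}\frac{\int_{p_i}^zB(z_0,\cdot)}{\omega_{0,1}(z)-\omega_{0,1}(\sigma_iz)}\Big(\omega_{g-1,n+2}(z,\sigma_iz,z_{\set n})\\
+\sideset{}{'}\sum_{\substack{g_1+g_2=g\\ I\sqcup J=\set n}}\omega_{g_1,|I|+1}(z,z_I)\,\omega_{g_2,|J|+1}(\sigma_iz,z_J)\Big),
\end{multline}
where the prime excludes terms containing $\omega_{0,1}$. Without corrections, this is the recursion of \cite{EO07}. The logarithmic recursion of \cite{ABDKS23} also has this form. So does the transalgebraic recursion when its finite ramification points are as above, with $\nu_g$ the contribution of the exponential singularities \cite[Section~4]{BKW24}.

\begin{example}\label{ex:atlantes}
Take $\Sigma=\PP^1$, $x=ze^{-z^r}$, $y=e^{z^r}$ and $P=\{rz^r=1\}$. By \cite[Section~6]{BKW24}, the generating differentials of $r$-Atlantes Hurwitz numbers satisfy \eqref{e:TR} with corrections whose only pole is at infinity. The first correction is $\nu_1=-\frac r{24}\,d(z^{r-1})$.
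\end{example}

\subsection{Local spectral curves}

An \emph{odd coordinate} at $p_i$ is a formal local coordinate $t$ with $\sigma_i^*t=-t$. We do not require it to converge. Once odd coordinates are chosen, the odd parts of the $\nu_h$ at $p_i$ and of $B$ at $(p_i,p_j)$ give data of the following kind.

\begin{definition}
A \emph{local spectral curve} is a collection of formal series, for $i,j\in\set N$ and $h\geq0$,
\[
\nu^i_h=\sum_{k\geq0}\nu^i_{h,k}\frac{t^{2k}dt}{(2k-1)!!},\qquad
\beta^{ij}=\Big(\delta_{ij}\frac{t^2+s^2}{(t^2-s^2)^2}+\sum_{k,l\geq0}\frac{b^{ij}_{kl}\,t^{2k}s^{2l}}{(2k-1)!!\,(2l-1)!!}\Big)dt\,ds,
\]
with $\nu^i_{0,0}=0$, $\nu^i_{0,1}\neq0$ and $b^{ij}_{kl}=b^{ji}_{lk}$. An \emph{isomorphism} is a permutation of $\set N$ together with an odd formal change of each coordinate. The curve is \emph{uncorrected} if $\nu^i_h=0$ for all $h\geq1$.
\end{definition}

Let $V$ be the space of odd principal parts at the $N$ points. It has the basis $e_{i,k}=(2k+1)!!\,t^{-2k-2}dt$, where $i\in\set N$ labels the point and $k\geq0$. For $2g-2+n>0$ we define $\omega_{g,n}\in V^{\otimes n}$ as a sum over connected graphs with $n$ labelled legs and any number of unlabelled leaves, decorated and weighted as follows.
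\begin{itemize}
\item Every half-edge, leg and leaf has an index $k\geq0$.
\item A vertex has a colour $i\in\set N$, a genus $g'$ and a valency $n'$, with $2g'-2+n'>0$. If the adjacent indices are $k_1,\dots,k_{n'}$, its weight is $(-\nu^i_{0,1})^{2-2g'-n'}\langle\tau_{k_1}\cdots\tau_{k_{n'}}\rangle_{g'}$.
\item An edge has weight $b^{ij}_{kl}$ and a leg has weight $e_{i,k}$, according to its colours and indices.
\item A leaf has a genus $h$ with $3h+k\geq2$, and weight $\nu^i_{h,k}$.
\item The first Betti number and the genera of all vertices and leaves add up to $g$. The weight of a graph is divided by the order of its automorphism group.
\end{itemize}

\begin{theorem}[\cite{Eyn14,DOSS14}, and \cite{BS17} for the corrections]\label{t:graphs}
For $2g-2+n>0$, the differential $\omega_{g,n}-\delta_{n,1}\nu_g$ of a spectral curve is obtained from the tensor $\omega_{g,n}$ of its local spectral curve by replacing $e_{i,k}$ with
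\[
\xi_{i,k}(z)=(2k-1)!!\Res_{z'=p_i}t(z')^{-2k-1}B(z,z').
\]
\end{theorem}

The only pole of $\xi_{i,k}$ has principal part $e_{i,k}$, so we identify $V$ with the span of the $\xi_{i,k}$. Theorem~\ref{t:graphs} also holds for a union of discs, and each tensor depends on finitely many Taylor coefficients. Since \eqref{e:TR} does not refer to coordinates, an isomorphism of local spectral curves therefore carries correlators to correlators.

\begin{definition}
A \emph{linear equivalence} between two spectral curves, compact or local, is a linear isomorphism $\Phi\colon V\to V'$ such that $\Phi^{\otimes n}\omega_{g,n}=\omega'_{g,n}$ whenever $n\geq2$ and $2g-2+n>0$.
\end{definition}

Nothing is required of $\omega_{0,2}$ or of the $\omega_{g,1}$, and $\Phi$ is not assumed to respect any further structure.

\subsection{Cohomological field theories}

A CohFT on a finite-dimensional vector space $H$ with a non-degenerate symmetric form is a collection of symmetric maps $\Omega_{g,n}\colon H^{\otimes n}\to H^*(\Mbar_{g,n},\C)$ satisfying the gluing axioms \cite{PPZ15}. It is \emph{semisimple} if the algebra defined by $\Omega_{0,3}$ is a product of copies of $\C$.

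\begin{definition}\label{d:computes}
A compact spectral curve \emph{computes} $\Omega$ if there are a basis $(h_a)$ of $H$ and linearly independent meromorphic differentials $\eta_{a,k}$ on $\Sigma$ such that, for $n\geq2$ and $2g-2+n>0$,
\begin{equation}\label{e:computes}
\omega_{g,n}(z_1,\dots,z_n)=\sum_{a_j,k_j}\int_{\Mbar_{g,n}}\Omega_{g,n}(h_{a_1},\dots,h_{a_n})\prod_{j=1}^n\psi_j^{k_j}\,\eta_{a_j,k_j}(z_j).
\end{equation}
\end{definition}

We call a local spectral curve \emph{factorised} if there is a matrix series $A(u)=1+O(u)$ with
\begin{equation}\label{e:factor}
(u_1+u_2)\sum_{k,l\geq0}b^{ij}_{kl}u_1^ku_2^l=\delta_{ij}-\sum_{a=1}^NA_{ai}(u_1)A_{aj}(u_2).
\end{equation}
This condition depends on the coordinates.

\begin{theorem}[\cite{Tel12,DOSS14}]\label{t:teleman}
Let $\Omega$ be a semisimple CohFT with $R$-matrix $R(u)$. After an invertible linear change of the symbols $\eta_{a,k}$, the right-hand sides of \eqref{e:computes} are the tensors of an uncorrected factorised local spectral curve $\mathcal L_\Omega$ with $A(u)=R(-u)$. Every uncorrected factorised local spectral curve arises in this way.
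\end{theorem}

Indeed, Teleman's theorem obtains $\Omega$ from a semisimple topological field theory by a translation and an $R$-matrix. The resulting graph sum \cite{PPZ15} is the one above, with an additional invertible factor $R^{-1}(\psi)$ on each leg.

\section{Linear equivalences of local spectral curves}\label{s:local}

Our goal in this section is to show that the only linear equivalences are the evident ones.

After an odd change of coordinates we may assume that $\nu^i_0=-t^2dt$ for all $i$. We then call the curve \emph{normalised}. In this case all leaves have genus $h\geq1$. Give $e_{i,k}$ degree $k$, and let $V_k$ be the span of the basis vectors of degree at most $k$. We say that a term of $\omega_{g,n}$ has \emph{codegree} $m$ if its total degree is $3g-3+n-m$. By the dimension constraint at the vertices, a graph contributes in codegree
\begin{equation}\label{e:codegree}
\sum_{\text{edges}}(k+l+1)+\sum_{\text{leaves}}(3h+k-1).
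\end{equation}

\begin{lemma}\label{l:span}
For a normalised curve, the image of $\omega_{0,k+3}$ in $(V/V_{k-1})\otimes V^{\otimes(k+2)}$ is $\sum_ie_{i,k}\otimes e_{i,0}^{\otimes(k+2)}$. In particular, no proper subspace of $V$ has all the $\omega_{0,n}$ in its tensor powers.
\end{lemma}

\begin{proof}
The terms of $\omega_{0,k+3}$ have degree at most $k$, with equality only for graphs without edges, and $\langle\tau_k\tau_0^{k+2}\rangle_0=1$. The second statement follows by induction on $k$.
\end{proof}

If $\Omega$ is semisimple, the lemma applies to both sides of \eqref{e:computes} and shows that the $\eta_{a,k}$ span $V$. Hence a curve computes $\Omega$ if and only if it is linearly equivalent to $\mathcal L_\Omega$.

\begin{proposition}\label{p:local}
Every linear equivalence of local spectral curves is induced by an isomorphism.
\end{proposition}

\begin{proof}
Normalise both curves, and let $\Phi$ be the equivalence.

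\emph{First step: degree zero.}
We have $\sum_i(\Phi e_{i,0})^{\otimes3}=\sum_j(e'_{j,0})^{\otimes3}$. Contracting with linear forms shows that the $(\Phi e_{i,0})^{\otimes2}$ and the $(e'_{j,0})^{\otimes2}$ have the same span. The tensors of rank one in the span of the squares of independent vectors are the multiples of these squares. Hence $N=N'$ and, after a permutation, $\Phi e_{i,0}=c_ie'_{i,0}$ with $c_i^3=1$. Multiplying a coordinate by a cube root of unity preserves the normalisation, so we may assume that $c_i=1$. We now identify $e'_{i,k}$ with $e_{i,k}$.

\emph{Second step: $\Phi$ is unitriangular.}
Suppose that $\Phi V_{k-1}=V_{k-1}$. Applying Lemma~\ref{l:span} to both curves gives $\Phi e_{i,k}\equiv e_{i,k}$ modulo $V_{k-1}$. By induction, $\Phi=1+\sum_{m\geq1}\Phi_m$, where $\Phi_m$ lowers the degree by $m$.

\emph{Third step: the first discrepancy.}
Suppose that $\Phi\neq1$ or that the two curves differ. Let $m\geq1$ be the least integer for which one of the following numbers is non-zero:
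\begin{itemize}
\item $a^{ij}_k$, defined by $\Phi_me_{j,k+m}=\sum_ia^{ij}_ke_{i,k}$;
\item $c^{ij}_{kl}=b^{ij}_{kl}-b'^{\,ij}_{kl}$, with $k+l+1=m$;
\item $d^j_k=\nu^j_{h,k}-\nu'^{\,j}_{h,k}$, with $h\geq1$ and $3h+k-1=m$.
\end{itemize}
Consider the part of codegree $m$ in the equation $\Phi^{\otimes n}\omega_{g,n}-\omega'_{g,n}=0$. By \eqref{e:codegree} and minimality, only three kinds of terms do not cancel: $\Phi_m$ applied to one leg of a single vertex, graphs with one edge of weight $c$, and graphs with one leaf of weight $d$.

Replace $e_{i,k}$ by a variable $q_{i,k}$, divide by $n!$ and sum over $g$ and $n\geq2$. Let $Z_N$ be the product of $N$ Kontsevich--Witten tau-functions, one in each set of variables $q_{i,\bullet}$. We find that $Z_N^{-1}\cQ Z_N$ has no terms of degree at least two in $q$, where
\begin{equation}\label{e:Q}
\cQ=\sum_{i,j}\Big(\sum_{k\geq0}a^{ij}_kq_{i,k}\partial_{j,k+m}+\frac12\sum_{k+l=m-1}c^{ij}_{kl}\partial_{i,k}\partial_{j,l}\Big)+\sum_j\sum_{k\leq m}d^j_k\partial_{j,k}.
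\end{equation}
Here $\partial_{i,k}=\partial/\partial q_{i,k}$, and the $d^j_k$ not defined above are zero. Lemma~\ref{l:KW} gives $\cQ=0$, contradicting the choice of $m$.
\end{proof}

\section{The Torelli theorem}\label{s:torelli}

It remains to recover a compact curve from the kernels $\beta^{ij}$. Throughout this section we fix odd coordinates.

\subsection{Specialising the kernel}\label{s:special}

Let $E=\C((t))$, let $\bar E$ be an algebraic closure, and let $G$ be the group of all field automorphisms of $\bar E$ over $\C$, with no continuity requirement. Let $K$ be the function field of $\Sigma$, and let $\cX$ be the set of embeddings $K\to\bar E$ over $\C$. Equivalently, $\cX$ is the set of non-constant $\bar E$-points of $\Sigma$. We use two standard facts about algebraically closed fields of characteristic zero:
\begin{itemize}
\item[(G1)] $G$ acts transitively on $\cX$;
\item[(G2)] for $z\in\cX$, the subfield fixed by the stabiliser of $z$ is $z(K)$.
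\end{itemize}
Laurent expansion at $p_i$ defines a point $z_i^+\in\cX$, and composing it with $t\mapsto-t$ defines $z_i^-\in\cX$. These two points are distinct, since a function with a simple zero at $p_i$ is not even.

We embed $E\otimes_\C E$ in the fraction field of $\C[[t,s]]$ by $a\otimes b\mapsto a(t)b(s)$. Let $M$ be the ring obtained from it by inverting all $a(t)-b(s)$ with $a,b$ non-constant.

Fix a non-constant $f\in K$, put $f_i^\pm=z_i^\pm(f)$, and write
\[
B(z,z')=\frac{Q(z,z')\,df(z)\,df(z')}{(f(z)-f(z'))^2}.
\]
Let $U\subset\Sigma$ be the affine open set where $f$ is finite and unramified. Then $Q$ is regular on $U\times U$, so $Q\in K\otimes_\C K$. Moreover, $Q=1$ on the diagonal, and $Q=0$ at all other points of $U\times U$ with $f(z)=f(z')$. For non-zero vector fields $v,w\in E\,\partial_t$, the contraction of $\beta^{ij}$ with $v$ in the variable $t$ and $w$ in the variable $s$ satisfies
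\begin{equation}\label{e:betaM}
4\beta^{ij}(v,w)=\sum_{\epsilon,\epsilon'=\pm}\epsilon\epsilon'\,\frac{(z_i^\epsilon\otimes z_j^{\epsilon'})(Q)\cdot(vf_i^\epsilon)(t)\cdot(wf_j^{\epsilon'})(s)}{\big(f_i^\epsilon(t)-f_j^{\epsilon'}(s)\big)^2}\in M.
\end{equation}

For $\alpha,\gamma\in G$, the Leibniz rule shows that
\[
\Theta(a\otimes b)=\sum_{k\geq0}\alpha(v^ka)\frac{\lambda^k}{k!}\cdot\sum_{l\geq0}\gamma(w^lb)\frac{\mu^l}{l!}
\]
defines a ring homomorphism $E\otimes_\C E\to\bar E[[\lambda,\mu]]$. If $a$ is not constant, the coefficient of $\lambda$ in $\Theta(a(t)-b(s))$ is $\alpha(va)\neq0$. So $\Theta$ extends to a homomorphism from $M$ to the fraction field of $\bar E[[\lambda,\mu]]$. It turns $v$ into $\partial_\lambda$ and $w$ into $\partial_\mu$. Neither $M$ nor $\Theta$ depends on the curve.

The \emph{order} of a fraction of power series is the order of its numerator minus that of its denominator. A partial derivative lowers the order by at most one.

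\begin{lemma}\label{l:poles}
Up to a term of order at least $-1$, the element $\Theta(4\beta^{ij}(v,w))$ equals
\begin{equation}\label{e:poles}
\sum_{\epsilon,\epsilon'\,:\ \alpha z_i^\epsilon=\gamma z_j^{\epsilon'}}\frac{\epsilon\epsilon'\,c_{\epsilon\epsilon'}}{(c_{\epsilon\epsilon'}\lambda-\mu)^2},\qquad\text{where}\quad c_{\epsilon\epsilon'}=\frac{\alpha(vf_i^\epsilon)}{\gamma(wf_j^{\epsilon'})}\in\bar E^\times.
\end{equation}
All terms that occur in this sum have the same sign $\epsilon\epsilon'$.
\end{lemma}

\begin{proof}
Consider one summand of \eqref{e:betaM}, and put $z=\alpha z_i^\epsilon$ and $z'=\gamma z_j^{\epsilon'}$. If $z(f)\neq z'(f)$, the image of the denominator is a unit, and the summand has order at least $0$. Otherwise the image of the denominator starts with $(\alpha(vf_i^\epsilon)\lambda-\gamma(wf_j^{\epsilon'})\mu)^2$, and that of the numerator has constant term $Q(z,z')\,\alpha(vf_i^\epsilon)\gamma(wf_j^{\epsilon'})$. Here $Q(z,z')$ is $1$ if $z=z'$ and $0$ if not. This proves the formula.

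Two pairs $(\epsilon,\epsilon')$ with opposite products have an entry in common. If both occurred, we would have $z_i^+=z_i^-$ or $z_j^+=z_j^-$, which is false.
\end{proof}

\subsection{Recovering the curve}

We now view $\cX$ as the vertex set of a directed graph. An \emph{arrow} is a triple $(\alpha,i,\epsilon)\in G\times\set N\times\{\pm\}$. Its head and tail are
\[
\hd(\alpha,i,\epsilon)=\alpha z_i^\epsilon,\qquad\tl(\alpha,i,\epsilon)=\alpha z_i^{-\epsilon}.
\]
Both maps are $G$-equivariant, and they are surjective by (G1). Changing $\epsilon$ reverses an arrow. We call two arrows \emph{adjacent} if they have the same head or the same tail.

\begin{lemma}\label{l:adjacent}
The kernels $\beta^{ij}$ determine which arrows are adjacent.
\end{lemma}

\begin{proof}
Take $v=w=\partial_t$. The functions $c/(c\lambda-\mu)^2$, for $c\in\bar E^\times$, are linearly independent, and any non-zero combination of them has order $-2$. By Lemma~\ref{l:poles}, the element $\Theta(4\beta^{ij}(v,w))$ therefore determines whether the sum \eqref{e:poles} is empty and, if it is not, the common sign of its terms. The arrows $(\alpha,i,\epsilon)$ and $(\gamma,j,\epsilon')$ are adjacent exactly when the sum is non-empty with sign $\epsilon\epsilon'$.
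\end{proof}

\begin{proposition}\label{p:kernel}
Suppose that two compact spectral curves, with odd coordinates $t$ and $t'$, have the same kernels $\beta^{ij}$. Then there are an isomorphism $\varphi\colon\Sigma\to\Sigma'$ and a sign $\epsilon$ such that $\varphi(p_i)=p_i'$ and $\varphi^*t'=\epsilon t$ at $p_i$, for all $i$.
\end{proposition}

\begin{proof}
The two curves have the same set of arrows and, by Lemma~\ref{l:adjacent}, the same adjacency relation.

Fix $z\in\cX$. Any two arrows in $\hd^{-1}(z)$ are adjacent, so they have the same value of $\hd'$ or of $\tl'$. Suppose that two of them have different values of $\hd'$. They then share a value of $\tl'$. Any further arrow in $\hd^{-1}(z)$ differs in $\hd'$ from at least one of the two, so it shares this value too. Hence $\hd'$ or $\tl'$ is constant on $\hd^{-1}(z)$.

Replacing $t'$ by $-t'$ at all points preserves the kernels and exchanges $\hd'$ with $\tl'$. We may thus assume that $\hd'$ is constant on $\hd^{-1}(z)$. By (G1), it is then constant on every fibre of $\hd$. So $\hd'=\rho\circ\hd$ for a $G$-equivariant map $\rho\colon\cX\to\cX'$, and reversing arrows gives $\tl'=\rho\circ\tl$.

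The same argument with the curves exchanged gives $\rho'\colon\cX'\to\cX$ such that $(\rho'\circ\hd',\rho'\circ\tl')$ is $(\hd,\tl)$ or $(\tl,\hd)$. In both cases $(\rho'\rho)^2=\mathrm{id}$, so $\rho$ is injective.

Consequently $z$ and $\rho(z)$ have the same stabiliser, and $z(K)=\rho(z)(K')$ by (G2). Thus $\rho(z)=z\circ\varphi^*$ for an isomorphism $\varphi\colon\Sigma\to\Sigma'$. By equivariance and (G1), the same formula holds at every point of $\cX$. In particular $z_i'^{\,+}=z_i^+\circ\varphi^*$. This says that the expansion of any function on $\Sigma'$ at $p_i'$ in $t'$ equals the expansion of its pullback at $p_i$ in $t$. Hence $\varphi(p_i)=p_i'$ and $\varphi^*t'=t$.
\end{proof}

\begin{theorem}\label{t:torelli}
Two compact spectral curves $\cS$ and $\cS'$ are linearly equivalent if and only if there are an isomorphism $\varphi\colon\Sigma\to\Sigma'$ and a sign $\epsilon$ such that:
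\begin{enumerate}
\item $\varphi(P)=P'$, and $\varphi$ conjugates the local involutions of $\cS$ to those of $\cS'$;
\item $\varphi^*\nu'_g-\epsilon\nu_g$ is invariant for all $g\geq0$, where $\nu_0=y\,dx$;
\item $\varphi^*B'-B$ is a sum of terms $\eta_1\otimes\eta_2+\eta_2\otimes\eta_1$, with $\eta_1,\eta_2$ holomorphic and $\eta_2$ invariant.
\end{enumerate}
Every linear equivalence acts on principal parts as $\epsilon\varphi_*$ for such a pair $(\varphi,\epsilon)$.
\end{theorem}

\begin{proof}
Let $\Phi$ be a linear equivalence. By Proposition~\ref{p:local}, we can number the points and choose odd coordinates so that the local spectral curves are equal and $\Phi e_{i,k}=e'_{i,k}$. Proposition~\ref{p:kernel} then gives $\varphi$ and $\epsilon$. Conditions 1 and 2 and the last statement follow from $\varphi^*t'=\epsilon t$.

Let $W$ be the space of holomorphic differentials on $\Sigma$, and $W_0$ its invariant subspace. The difference $\varphi^*B'-B$ is a symmetric element of $W\otimes W$ whose odd part vanishes at every $(p_i,p_j)$. As $W_0$ is the kernel of the map taking odd parts, this difference lies in $W\otimes W_0+W_0\otimes W$. This is condition 3.

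Conversely, under conditions 1--3, odd coordinates with $\varphi^*t'=\epsilon t$ give equal local spectral curves.
\end{proof}

\begin{remark}
Genus zero correlators would not suffice. The first two curves in \eqref{e:three} have the same ones in suitable bases, but only the first has an involution that extends to $\PP^1$. Compactness cannot be dropped either, since shrinking $\Sigma$ to a neighbourhood of $P$ does not change the tensors.
\end{remark}

\section{Spectral curves of cohomological field theories}\label{s:cohft}

We now ask when the local spectral curve of a compact curve is factorised in some odd coordinates. We will show that the forms $t\,dt$ at the different points must then be expansions of a single meromorphic differential.

\subsection{From formal to meromorphic vector fields}

We first restate \eqref{e:factor} as a differential equation. Put $D=t^{-1}\partial_t$, and let $\xi^i_a=(\beta^{ia}/ds)|_{s=0}$, which is the odd part of $\xi_{a,0}$ at $p_i$.

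\begin{lemma}\label{l:factor}
A local spectral curve is factorised if and only if, for all $i,j$,
\begin{equation}\label{e:string}
(D_t+D_s)\,\beta^{ij}(D,D)=-\sum_{a=1}^N\xi^i_a(D)(t)\,\xi^j_a(D)(s).
\end{equation}
\end{lemma}

\begin{proof}
Setting $u_2=0$ in \eqref{e:factor} shows that the only possible $A$ is
\begin{equation}\label{e:A}
A_{ai}(u)=\delta_{ai}-\sum_{k\geq0}b^{ia}_{k0}u^{k+1}.
\end{equation}
Let $\chi_k=t^{2k-1}/(2k-1)!!$, so that $D\chi_k=\chi_{k-1}$. Then
\[
\beta^{ij}(D,D)=\delta_{ij}\frac{t/s+s/t}{(t^2-s^2)^2}+\sum_{k,l\geq0}b^{ij}_{kl}\chi_k(t)\chi_l(s).
\]
The operator $D_t+D_s$ kills $t^2-s^2$ and sends the first term to $-\delta_{ij}\chi_{-1}(t)\chi_{-1}(s)$. Now encode $\chi_{k-1}(t)\chi_{l-1}(s)$ by $u_1^ku_2^l$. The left-hand side of \eqref{e:string} becomes $(u_1+u_2)\sum b^{ij}_{kl}u_1^ku_2^l-\delta_{ij}$, and the right-hand side becomes $-\sum_aA_{ai}(u_1)A_{aj}(u_2)$.
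\end{proof}

For the next proposition, all that matters about the right-hand side of \eqref{e:string} is that it is a finite sum of products.

\begin{proposition}\label{p:descent}
Let $\beta^{ij}$ be the kernels of a compact spectral curve, and let $v_1,\dots,v_N\in E\,\partial_t$ be non-zero. Suppose that for all $i,j$,
\[
(v_i+v_j)\,\beta^{ij}(v_i,v_j)\in E\otimes_\C E,
\]
where the first vector field acts on $t$ and the second on $s$. Then the $v_i$ are the expansions at the $p_i$ of one meromorphic vector field on $\Sigma$.
\end{proposition}

\begin{proof}
Choose $\alpha,\gamma\in G$ with $\alpha z_i^+=\gamma z_j^+$, and apply Lemma~\ref{l:poles} with $v=v_i$ and $w=v_j$. The sum \eqref{e:poles} consists of the term $(+,+)$ and possibly the term $(-,-)$. By hypothesis, $(\partial_\lambda+\partial_\mu)\Theta(4\beta^{ij}(v_i,v_j))$ is a power series, so its part of order $-3$ vanishes. Since
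\[
(\partial_\lambda+\partial_\mu)\frac c{(c\lambda-\mu)^2}=-\frac{2c(c-1)}{(c\lambda-\mu)^3},
\]
and the two possible terms either coincide or have different poles, we get $c_{++}=1$. We have shown that
\begin{equation}\label{e:descent}
\alpha z_i^+=\gamma z_j^+\quad\Longrightarrow\quad\alpha(v_if_i^+)=\gamma(v_jf_j^+).
\end{equation}
For $i=j$ and $\gamma=1$, this says that $v_if_i^+$ is fixed by the stabiliser of $z_i^+$. By (G2), $v_if_i^+=z_i^+(a_i)$ for some $a_i\in K$. For general $i$ and $j$, suitable $\alpha,\gamma$ exist by (G1), and \eqref{e:descent} gives $a_i=a_j$. The required vector field is $a_1\,d/df$.
\end{proof}

\subsection{The converse of Eynard's theorem}

To exclude zeros outside $P$, we need to know the invariant differentials. Let $K_0\subset K$ be the field of invariant meromorphic functions.

\begin{lemma}\label{l:invariant}
Let $\vartheta$ be an invariant meromorphic differential with a simple zero at each $p_i$. The invariant meromorphic differentials form the space $K_0\vartheta$. If $K_0\neq\C$, then $K_0$ is the function field of a curve $\Sigma_0$, and the cover $\pi\colon\Sigma\to\Sigma_0$ has degree at least two. In that case $\vartheta=\pi^*\vartheta_0$, and every point above a zero of $\vartheta_0$ is a zero of $\vartheta$ outside $P$.
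\end{lemma}

\begin{proof}
A quotient of invariant differentials is an invariant function, which gives the first statement. If $a\in K_0$ is not constant, then $\vartheta\in K_0\,da$, so $\vartheta$ is a pullback. The map $\pi$ is invariant under $\sigma_i$, hence ramified at $p_i$. If $e_p$ is the ramification index of $\pi$ at $p$, then
\begin{equation}\label{e:orders}
\ord_p\vartheta+1=e_p\,(\ord_{\pi(p)}\vartheta_0+1).
\end{equation}
So $\vartheta$ vanishes above every zero of $\vartheta_0$. At $p_i$ the left-hand side is $2$ and $e_{p_i}\geq2$, so $\vartheta_0$ does not vanish at $\pi(p_i)$.
\end{proof}

\begin{theorem}\label{t:cohft}
A compact spectral curve computes a semisimple CohFT if and only if both of the following hold:
\begin{enumerate}
\item there is an invariant meromorphic differential $\vartheta$ on $\Sigma$ with a simple zero at each point of $P$ and no other zeros;
\item the corrections $\nu_g$, for $g\geq1$, are invariant.
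\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{t:teleman}, Lemma~\ref{l:span} and Proposition~\ref{p:local}, the curve computes a semisimple CohFT exactly when its local spectral curve is uncorrected and, in some odd coordinates, factorised. Being uncorrected is condition 2. We show that being factorised in some odd coordinates is condition 1.

\emph{First step: Eynard's identity.}
Let $\vartheta$ be an invariant meromorphic differential with simple zeros at $P$, and let $Y$ be the set of its other zeros. Choose odd coordinates with $\vartheta=t\,dt$, so that $D=1/\vartheta$ is a global vector field. The residue theorem for $B(z_1,z)B(z_2,z)/\vartheta(z)$ in the variable $z$ gives
\begin{equation}\label{e:rauch}
d_1\frac{B(z_1,z_2)}{\vartheta(z_1)}+d_2\frac{B(z_1,z_2)}{\vartheta(z_2)}+\sum_{a=1}^N\xi_{a,0}(z_1)\xi_{a,0}(z_2)=-C(z_1,z_2),
\end{equation}
where
\[
C(z_1,z_2)=\sum_{q\in Y}\Res_{z=q}\frac{B(z_1,z)B(z_2,z)}{\vartheta(z)}.
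\]
Take odd parts in \eqref{e:rauch} and contract with $D$ in both variables. We see that \eqref{e:string} holds if and only if the odd part of $C$ vanishes at every $(p_i,p_j)$. If $Y$ is empty, the curve is therefore factorised.

\emph{Second step: existence of $\vartheta$.}
Conversely, suppose that the curve is factorised in some odd coordinates. By Lemma~\ref{l:factor} and Proposition~\ref{p:descent}, there is a meromorphic differential $\vartheta$ with expansion $t\,dt$ at every $p_i$. It is invariant and has simple zeros at $P$. By the first step, the odd parts of $C$ vanish.

\emph{Third step: a pairing at the other zeros.}
The bidifferential $C$ is a finite sum of products of meromorphic differentials. Since its odd parts vanish, it can be written so that each product has an invariant factor. For a holomorphic germ $f_1$ along $Y$, put $\ell_{f_1}(\eta)=\sum_{q\in Y}\Res_qf_1\eta$. Applying $\ell_{f_1}$ to the Taylor coefficients of $B(\cdot,z)$ at $z=q$ gives those of $df_1$. Hence
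\begin{equation}\label{e:pairing}
(\ell_{f_1}\otimes\ell_{f_2})(C)=\sum_{q\in Y}\Res_q\frac{df_1\,df_2}\vartheta.
\end{equation}
This must vanish whenever $\ell_{f_1}$ and $\ell_{f_2}$ kill all invariant differentials.

\emph{Fourth step: $Y$ is empty.}
Suppose that $q\in Y$, and choose a coordinate $\zeta$ at $q$ with $\vartheta=\zeta^{r-1}d\zeta$, where $r\geq2$. Let $f_1=\zeta$ and $f_2=\zeta^{r-1}$ at $q$, and let both be zero at the other points of $Y$. Then \eqref{e:pairing} equals $r-1\neq0$. If $K_0=\C$, all invariant differentials are holomorphic at $q$, and we have a contradiction.

So let $\pi$ be as in Lemma~\ref{l:invariant}, and suppose first that $e=e_q\geq2$. By \eqref{e:orders}, $e$ divides $r$. The function $\zeta^r/r$ is the pullback of a local primitive of $\vartheta_0$ that vanishes to order $r/e$, so $\zeta^e$ is a local coordinate on $\Sigma_0$. Invariant differentials are therefore series in $\zeta^{ek-1}d\zeta$ with $k\in\mathbb Z$. As $e$ divides neither $1$ nor $r-1$, they are killed by $\ell_{f_1}$ and $\ell_{f_2}$. This is again a contradiction.

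Hence $\pi$ is unramified at every point of $Y$. Then $\pi(q)$ is a zero of $\vartheta_0$, so its whole fibre lies in $Y$ and contains a second point $q'$. Transport $\zeta$ to $q'$ by means of $\pi$, and redefine $f_1=-\zeta$ and $f_2=-\zeta^{r-1}$ at $q'$. Now $\ell_{f_1}$ and $\ell_{f_2}$ kill all pullbacks from $\Sigma_0$, while \eqref{e:pairing} equals $2(r-1)\neq0$. This last contradiction shows that $Y$ is empty.
\end{proof}

A triple $(\Sigma,\vartheta,B)$ in which $\vartheta$ is meromorphic with $N\geq1$ zeros, all simple, thus defines an $R$-matrix $R(u)=A(-u)$. Here $A$ is given by \eqref{e:A} in coordinates with $\vartheta=t\,dt$.

\begin{corollary}\label{c:classification}
A semisimple CohFT $\Omega$ of rank $N$ is computed by a compact spectral curve if and only if its $R$-matrix comes from such a triple and the series $\nu^i_0$ of $\mathcal L_\Omega$ converge. In that case $\Sigma$ has genus at most $N/2+1$, and the $R$-matrix determines $(\Sigma,\vartheta)$ up to isomorphism. It also determines $B$ if $\vartheta$ has a pole. If $\vartheta$ is holomorphic, it determines $B$ up to adding $\vartheta\otimes\eta+\eta\otimes\vartheta$ with $\eta$ holomorphic.
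\end{corollary}

\begin{proof}
If $\cS$ computes $\Omega$, its local spectral curve equals $\mathcal L_\Omega$ in some odd coordinates. By the proof above, $t\,dt=\vartheta$ in these coordinates, so they and the $\nu^i_0$ converge. Conversely, take $x=t^2/2$ and $y=\nu^i_0/dx$ at the zeros of $\vartheta$. The genus bound follows from the degree of $\vartheta$.

For uniqueness, Proposition~\ref{p:kernel} gives $\varphi^*t'=\pm t$, so $\varphi^*\vartheta'=\vartheta$. An invariant holomorphic differential vanishes on $P$, so its quotient by $\vartheta$ has no poles and is constant. The statements on $B$ now follow from condition 3 of Theorem~\ref{t:torelli}.
\end{proof}

In each rank, the $R$-matrices with a compact spectral curve therefore lie in finitely many finite-dimensional families inside the infinite-dimensional Givental group.

\begin{remark}\label{r:unit}
For a CohFT with flat unit $\mathbf 1$, semisimplicity need not be assumed. By \eqref{e:computes} for $(g,n)=(0,3)$, we have $\Omega_{0,3}=\sum_i\ell_i^{\otimes3}$ with linearly independent $\ell_i\in H^*$. The metric is then $\sum_i\ell_i(\mathbf 1)\,\ell_i^{\otimes2}$. As it is non-degenerate, the $\ell_i$ form a basis, and the dual basis consists of multiples of orthogonal idempotents.
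\end{remark}

\section{Transalgebraic spectral curves and Atlantes Hurwitz numbers}\label{s:trans}

\subsection{Only exponential singularities occur}

We now suppose that $x$ is globally defined. We call a function $X$ on $\Sigma$ \emph{transalgebraic} if it is holomorphic and non-zero outside a finite set and $dX/X$ is meromorphic on $\Sigma$. This class contains the non-zero meromorphic functions and the functions $M_0e^{M_1}$ of \cite{BKW24}.

\begin{theorem}\label{t:trans}
Let $\cS$ be a compact spectral curve that computes a semisimple CohFT. Suppose that $x$ extends to a holomorphic function on the complement of a finite subset of $\Sigma$. Then $x=F\circ X$, where $X$ is a transalgebraic function on $\Sigma$ or a holomorphic map from $\Sigma$ onto an elliptic curve, and $F$ is holomorphic outside a discrete subset of $\C$, of $\C^\times$, or of the elliptic curve. Each $p_i$ is a simple critical point of $X$ with involution $\sigma_i$.
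\end{theorem}

\begin{proof}
Let $\vartheta$ be given by Theorem~\ref{t:cohft}, and let $\Sigma^\circ$ be the complement of its poles. Near any point of $\Sigma^\circ$ we can write $x=F(\int\vartheta)$, where $F$ is a germ with at most an isolated singularity. Outside $P$ this holds because $\int\vartheta$ is a coordinate, and at $P$ because $x$ is invariant.

The flat metric $|\vartheta|$ on $\Sigma^\circ$ is complete. Hence every polygonal path in $\C$ lifts under $\int\vartheta$, and the germ $F$ at a base point continues along it, with isolated singularities allowed. Such germs obey the identity theorem, so the monodromy theorem applies to them. Thus $F$ extends to a function on $\C$ that is holomorphic outside a discrete set, and $x=F(\int\vartheta)$ holds along every path in $\Sigma^\circ$.

It follows that $F$ is periodic under the group $\Lambda$ of periods of $\vartheta$ on $\Sigma^\circ$. As $F$ is not constant, $\Lambda$ is discrete. If $\Lambda=0$, take $X=\int\vartheta$. If $\Lambda=c\mathbb Z$, take $X=\exp(\frac{2\pi i}c\int\vartheta)$. If $\Lambda$ is a lattice, take $X=\int\vartheta\colon\Sigma^\circ\to\C/\Lambda$. In the last case $F$ has a singular point on $\C/\Lambda$, and $X$ omits it near each pole of $\vartheta$, because $x$ has only finitely many singularities. By the big Picard theorem, $X$ extends holomorphically to $\Sigma$.
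\end{proof}

\begin{example}
The third curve in \eqref{e:three} computes no semisimple CohFT. Up to a constant, the differential of Theorem~\ref{t:cohft} would be $\vartheta=z\,dz/p(z)$, with $p$ a polynomial of degree at most three and $p(0)=1$. Then $dx/\vartheta=p(z)e^{z^5}$ would be invariant. But the involution is $z\mapsto-z+O(z^6)$, so invariant functions are even modulo $z^6$, whereas the coefficient of $z^5$ in $p(z)e^{z^5}$ is $1$.
\end{example}

\subsection{The invariances of the recursion}

For globally defined $x$, the Torelli theorem takes the following concrete form.

\begin{corollary}\label{c:invariances}
Let $\cS$ and $\cS'$ be linearly equivalent compact spectral curves on which $y\,dx$ and $y'dx'$ are meromorphic. Identify $\Sigma'$ with $\Sigma$ by Theorem~\ref{t:torelli}.
\begin{enumerate}
\item Suppose that $x$ and $x'$ are meromorphic, and that $P$ is the full set of zeros of $dx$ and of $dx'$. Then $x'$ is a M\"obius transform of $x$, $B'=B$, and $y'dx'=\pm y\,dx+F(x)\,dx$ with $F$ rational.
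\item Suppose that $x$ and $x'$ are transalgebraic, that $P$ is the full set of zeros of $d\log x$ and of $d\log x'$, and that neither $x$ nor $\log x$ is meromorphic. Then $d\log x'=c_1\,d\log x$, $B'=B$, and $y'dx'=\pm y\,dx+c_2\,d\log x$ with constants $c_1,c_2$.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Lemma~\ref{l:invariant} with $\vartheta=dx$ in the first case and $\vartheta=d\log x$ in the second. If $K_0\neq\C$, then $\vartheta_0$ has no zeros. So it is $d\zeta$ or a multiple of $d\zeta/\zeta$ on $\PP^1$, or it is holomorphic on an elliptic curve.

In the first case $x\in K_0$ and $\vartheta_0$ is exact, so $K_0=\C(x)$. Likewise $K_0=\C(x')$. In the second case, $\vartheta_0=d\zeta$ would make $\log x$ meromorphic. The other two options would give $d\log x$ at most simple poles, and so make $x$ meromorphic. Hence $K_0=\C$.

In both cases $\vartheta$ has a pole, so there is no non-zero invariant holomorphic differential, as in the proof of Corollary~\ref{c:classification}. The claims now follow from Theorem~\ref{t:torelli} and Lemma~\ref{l:invariant}.
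\end{proof}

\subsection{Atlantes Hurwitz numbers}

The curve of Example~\ref{ex:atlantes} satisfies condition 1 of Theorem~\ref{t:cohft}, with $\vartheta=d\log x$. Without corrections it computes a CohFT, as is known from the theory of completed cycles. The contribution of the exponential singularity destroys this property.

\begin{corollary}\label{c:atlantes}
Let $r\geq2$. The generating differentials of $r$-Atlantes Hurwitz numbers do not have the form \eqref{e:computes} for any semisimple CohFT, or any CohFT with flat unit, and any linearly independent differentials $\eta_{a,k}$. This holds even if only ramification profiles with at least two parts are considered.
\end{corollary}

\begin{proof}
An invariant differential that is holomorphic at $p_i$ vanishes there. The correction $\nu_1=-\frac{r(r-1)}{24}z^{r-2}dz$ does not vanish where $rz^r=1$. Now apply Theorem~\ref{t:cohft} and Remark~\ref{r:unit}.
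\end{proof}

In the sense of Definition~\ref{d:computes}, this answers the question of \cite[Section~7]{BKW24} about CohFTs in the negative. It does not exclude intersection-theoretic formulas of a different shape.

\section{Conclusion and open questions}\label{s:open}

We have shown that the correlators of topological recursion remember the compact curve they come from, and that they form a semisimple CohFT only when the local involutions belong to a global meromorphic differential. Several questions remain.
\begin{itemize}
\item Do the results extend to higher and irregular ramification? The main missing ingredient is an analogue of Proposition~\ref{p:local}.
\item For a fixed number of ramification points, is a curve determined by its correlators of bounded genus?
\item In equivariant versions of the recursion, $B$ has poles along further correspondences. Do the trigonal and tetragonal constructions of Prym theory then give exceptions to the Torelli theorem, and are there others?
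\item Which curves compute a sector of a CohFT, meaning that the $\eta_{a,k}$ in \eqref{e:computes} may be linearly dependent?
\end{itemize}

\appendix

\section{Quadratic operators and the Kontsevich--Witten tau-function}\label{s:app}

In this appendix we prove the lemma used in Proposition~\ref{p:local}. Let $Z=e^{\mathcal F}$, where
\[
\mathcal F=\sum_{g,n}\frac1{n!}\sum_{k_1,\dots,k_n}\langle\tau_{k_1}\cdots\tau_{k_n}\rangle_g\,q_{k_1}\cdots q_{k_n},
\]
and put $\partial_k=\partial/\partial q_k$ and $\tilde q_k=q_k-\delta_{k,1}$. We use two known results.

First, $Z$ is annihilated by the Virasoro operators \cite{Kon92,DVV91}. These are $L_{-1}=\sum_{k\geq0}\tilde q_{k+1}\partial_k+\frac12\tilde q_0^2$ and, for $m\geq0$,
\[
L_m=\sum_{k\geq0}\frac{(2k+2m+1)!!}{2^{m+1}(2k-1)!!}\tilde q_k\partial_{k+m}+\frac12\sum_{k+l=m-1}\frac{(2k+1)!!(2l+1)!!}{2^{m+1}}\partial_k\partial_l+\frac{\delta_{m,0}}{16}.
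\]
They satisfy $[L_{-1},L_m]=-(m+1)L_{m-1}$.

Second, consider the operators
\[
H_m=-\sum_{k\geq0}\tilde q_k\partial_{k+m}+\frac12\sum_{k+l=m-1}(-1)^k\partial_k\partial_l,\qquad m=2g-1.
\]
By Mumford's formula \cite{FP00}, the non-constant part of $\frac{B_{2g}}{(2g)!}Z^{-1}H_mZ$ is the generating series of descendant integrals with one insertion of the Chern character $\mathrm{ch}_{2g-1}$ of the Hodge bundle. Here $B_{2g}$ is a Bernoulli number. We have $(2g-1)!\,\mathrm{ch}_{2g-1}=(-1)^{g-1}\lambda_g\lambda_{g-1}$ in genus $g$, and, see \cite{GP98},
\[
\int_{\Mbar_{g,1}}\psi_1^{g-1}\lambda_g\lambda_{g-1}=\frac{|B_{2g}|}{2^{2g-1}(2g-1)!!\,2g}\neq0.
\]
So $Z^{-1}H_mZ$ is not constant.

\begin{lemma}\label{l:KW}
Let $m\geq1$, and let $\cQ$ be an operator of the form \eqref{e:Q} with $c^{ij}_{kl}=c^{ji}_{lk}$. If $Z_N^{-1}\cQ Z_N$ has no terms of degree at least two in $q$, then $\cQ=0$.
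\end{lemma}

\begin{proof}
When $q_k=0$ for all $k>0$, the series $\partial_l\mathcal F$ is a polynomial in $q_0$ of degree exactly $l+2$. In particular, the series $\partial_l\mathcal F$ are linearly independent modulo affine functions.

\emph{First step: reduction to $N=1$.}
Let $i\neq j$. The terms of $Z_N^{-1}\cQ Z_N$ of degree at least two in both $q_{i,\bullet}$ and $q_{j,\bullet}$ come only from $\sum c^{ij}_{kl}\,\partial_k\mathcal F(q_{i,\bullet})\,\partial_l\mathcal F(q_{j,\bullet})$. Hence $c^{ij}_{kl}=0$. The coefficient of $q_{i,k}q_{j,0}^{k+m+2}$ then gives $a^{ij}_k=0$. What is left is a sum of series in disjoint sets of variables, so we may assume that $N=1$.

\emph{Second step: the linear terms.}
For $m\geq0$, let $\mathfrak q_m$ be the space of operators
\begin{equation}\label{e:qm}
\sum_{k\geq0}a_k\tilde q_k\partial_{k+m}+\frac12\sum_{k+l=m-1}c_k\partial_k\partial_l+\text{const},\qquad c_k=c_{m-1-k}.
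\end{equation}
Subtracting an affine function from $\cQ$ gives an operator that annihilates $Z$. We can write it as $\cQ_2+\cQ_1$, where $\cQ_2\in\mathfrak q_m$ has the same coefficients $a$ and $c$ as $\cQ$, and
\[
\cQ_1=a_1\partial_{m+1}+\sum_{k\leq m}d_k\partial_k+\sum_{k\geq0}\kappa_k\tilde q_k.
\]
The eigenvalues of $\ad L_0$ on $\tilde q_k$ and $\partial_k$ are $k+\frac12$ and $-k-\frac12$. So $\ad L_0\,(\ad L_0+m)$ kills $\cQ_2$ and multiplies each term of $\cQ_1$ by a non-zero number. The resulting first-order operator still annihilates $Z$, so it is zero by the linear independence above. Hence $\cQ_1=0$. In particular $a_1=0$, all $d_k$ vanish, and $\cQ_2Z=0$.

\emph{Third step: the quadratic terms.}
We show by induction on $m\geq0$ that any $T\in\mathfrak q_m$ with $TZ=0$ is a multiple of $L_m$. Since the coefficient $a_1$ of $L_m$ is non-zero, this gives $\cQ_2=0$ and finishes the proof.

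For $m=0$, subtract a multiple of $L_0$ to make $a_1=0$. The coefficients of $q_0^3$ and of $q_kq_0^{k+2}$ in $Z^{-1}TZ$ then show that all $a_k$ vanish, and so $T=0$.

For $m\geq1$, and $T$ as in \eqref{e:qm}, a direct computation gives
\[
[L_{-1},T]=-(a_0+c_0)\,\tilde q_0\partial_{m-1}+\sum_{k\geq0}(a_k-a_{k+1})\,\tilde q_{k+1}\partial_{k+m}-\frac12\sum_{k+l=m-2}(c_k+c_{k+1})\,\partial_k\partial_l-\frac{\delta_{m,1}}2c_0.
\]
This lies in $\mathfrak q_{m-1}$ and annihilates $Z$, so it is a multiple of $L_{m-1}$. After subtracting a multiple of $L_m$ from $T$, we may assume that it vanishes. Then $a_k=-c_0$ and $c_k=(-1)^kc_0$ for all $k$. If $m$ is even, the symmetry $c_0=c_{m-1}$ forces $c_0=0$. If $m$ is odd, then $T=c_0H_m+\text{const}$, and $c_0=0$ because $Z^{-1}H_mZ$ is not constant. In both cases $T=0$.
\end{proof}

\end{document}
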